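# A short proof of de Souza's characterization of parabolic blowups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let a group act on a compact Hausdorff space. De Souza showed how to replace each bounded parabolic point by a boundary of its stabilizer. He characterized the resulting spaces by two conditions: the fibres form a null family, and the parabolic stabilizers act perspectively. We give a short, self-contained proof of both the construction and the characterization. It rests on three convergence rules that force a topology to be compact, so that at most one Hausdorff topology can obey them. We also show that the first of de Souza's conditions always follows from the second.

## 1. Introduction

### The theorem

Groups are discrete and act by homeomorphisms. A *compactum* is a compact Hausdorff space. Its *entourages* are the neighbourhoods of the diagonal, and a set $A$ is *$u$-small* if $A\times A\subseteq u$. A family $(A_j)$ of subsets is *null* if, for each entourage $u$, the set $A_j$ is $u$-small for all but finitely many indices $j$.

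Throughout, a group $G$ acts on a compactum $Z$ with at least two points. (The one-point space has to be excluded; see the remark in Section 5.) We assume no countability, metrizability or convergence property.

For $p\in Z$, let $G_p$ be the stabilizer and put $\Omega_p=Z\setminus\{p\}$. The point $p$ is *bounded parabolic* if $G_p$ acts properly discontinuously and cocompactly on $\Omega_p$. That is:

- $\{h\in G_p: hL\cap L'\ne\emptyset\}$ is finite for all compact $L,L'\subseteq\Omega_p$;
- $G_pK_p=\Omega_p$ for some compact $K_p\subseteq\Omega_p$, which we fix.

Let $P$ be the set of bounded parabolic points, and let $R\subseteq P$ be a set of orbit representatives.

A *perspective compactification* of a group $H$ is a compactum $Y=H\sqcup C$, with $C\neq\emptyset$ and with $H$ open and discrete, such that left multiplication extends to an action on $Y$ and $(hS)_{h\in H}$ is null for every finite $S\subseteq H$. As in [1], $H$ need not be dense.

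Given perspective compactifications $Y_r=G_r\sqcup C_r$ for $r\in R$, de Souza [1] defines the *parabolic blowup* $\beta\colon B\to Z$. It replaces each point of the orbit of $r$ by a copy of $C_r$. We recall the definition in Section 2.

By an *extension* we mean a continuous equivariant surjection $\pi\colon X\to Z$ from a compactum with a $G$-action, such that $\pi^{-1}(z)$ is a single point for every $z\notin P$. Consider two conditions on an extension.

- **(Null)** The family $(\pi^{-1}(z))_{z\in Z}$ is null.
- **(Pers)** For every $p\in P$ and every compact $M\subseteq X\setminus\pi^{-1}(p)$, the family $(hM)_{h\in G_p}$ is null.

In [1] these are called topological quasiconvexity and perspectivity.

**Theorem.** *Every parabolic blowup is an extension. For an extension $\pi\colon X\to Z$, the following are equivalent.*

*(a) There are a parabolic blowup $\beta\colon B\to Z$ and an equivariant homeomorphism $T\colon B\to X$ with $\pi T=\beta$.*

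*(b) $\pi$ satisfies (Null) and (Pers).*

*(c) $\pi$ satisfies (Pers).*

### Previous work

The construction and the equivalence (a)⇔(b) are the main result of de Souza [1, §2.1 and Theorem 2.25]. They carry out a programme proposed by Gerasimov and Potyagailo, following constructions for relatively hyperbolic groups by Dahmani [5] and by Dussaule, Gekhtman, Gerasimov and Potyagailo [6]. The theorem is restated, with both conditions, in [4].

The only earlier proof known to us is that of [1]. It proceeds as follows.

1. For each $p$, collapse all fibres of $X$ except the one over $p$. By (Null) and a result of [3], the quotient is Hausdorff.
2. Show that $X$ is the fibre product of these quotients [1, §1.1]. This step is close to Fedorchuk's theory of fully closed maps [7].
3. Show that perspectivity descends to each quotient, by a result of [2]. For the converse, show that it lifts [1, Proposition 2.24].
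4. Identify each quotient using the main theorem of [2]. That theorem, proved with a calculus of Artin–Wraith glueings, is an isomorphism between the categories of perspective compactifications of a group and of a space on which it acts properly discontinuously and cocompactly.

The implication (c)⇒(a) is given in [1, Theorem 3.11] under additional hypotheses: $G$ is finitely generated, $X$ and $Z$ are metrizable, and $Z$ is the boundary of a geometric compactification of $G$. The argument there uses convergence dynamics and geodesics in a Cayley graph.

### What is new

We replace steps 1–4 by one compactness argument, Lemma 1, and a direct check of three convergence rules. We form no quotient of $X$, and we use no result beyond elementary general topology. In particular, we prove that the blowup is compact and Hausdorff rather than quoting it.

The statement is also stronger. Condition (Null) is redundant in full generality, so all the additional hypotheses of [1, Theorem 3.11] can be dropped.

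Some ingredients have precedents. The glueing (4) below is de Souza's and goes back to Gerasimov's attractor sum [8]. A boundary of a relatively hyperbolic group is described by its convergent sequences in [6]. Transferring a boundary along an orbit map is the familiar idea of boundary swapping; see [9].

## 2. Definition of the blowup

### Three elementary facts

For a net $(h_i)$ in a group, $h_i\to\infty$ means that it eventually leaves every finite set.

First, let $p\in P$, let $L\subseteq\Omega_p$ be compact, and let $z_i\in h_iL$ with $h_i\in G_p$. Then

$$z_i\to p\iff h_i\to\infty. \tag{1}$$

Indeed, a finite union of translates of $L$ is a closed set missing $p$. Conversely, the complement of an open neighbourhood of $p$ is compact in $\Omega_p$, so it meets $hL$ for only finitely many $h\in G_p$.

Second, if $(A_h)_{h\in H}$ is a null family in a compactum, then directly from the definition,

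$$h_i\to\infty,\quad x_i,y_i\in A_{h_i},\quad y_i\to c\quad\Longrightarrow\quad x_i\to c. \tag{2}$$

Third, let $Y=H\sqcup C$ be a perspective compactification. A net in $H$ tends to $\infty$ exactly when all its cluster points in $Y$ lie in $C$. For $D\subseteq H$ put $\partial D=\overline D\cap C$. Then

$$\partial(DS)\subseteq\partial D\qquad\text{for every finite }S\subseteq H. \tag{3}$$

Indeed, suppose $h_i=d_is_i\to c\in C$ with $d_i\in D$ and $s_i\in S$. Both $h_i$ and $d_i$ lie in $h_i(\{1\}\cup S^{-1})$, so $d_i\to c$ by (2).

### Blowing up one point

Fix perspective compactifications $Y_r=G_r\sqcup C_r$ for $r\in R$. Let $E_r=\Omega_r\sqcup C_r$. Declare $A\subseteq E_r$ closed if $A\cap\Omega_r$ is closed in $\Omega_r$, $A\cap C_r$ is closed in $C_r$, and

$$\partial\{h\in G_r: hL\cap A\neq\emptyset\}\subseteq A\qquad\text{for every compact }L\subseteq\Omega_r. \tag{4}$$

The left side is monotone in $A$ and preserves finite unions, so this defines a topology. The topology is $G_r$-invariant, because replacing $A$ by $gA$ translates both sides by $g$.

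The inclusions of $\Omega_r$ and $C_r$ into $E_r$ are continuous. So is the map $E_r\to Z$ collapsing $C_r$ to $r$: the preimage of a closed set either contains $C_r$ or is compact in $\Omega_r$, and in the second case the left side of (4) is empty.

### Blowing up all points

Let $G\times_{G_r}C_r$ be the set of classes $[g,c]$, where $[gh,c]=[g,hc]$ for $h\in G_r$. The group $G$ acts on it by left multiplication. Define the $G$-set

$$B=(Z\setminus P)\ \sqcup\ \bigsqcup_{r\in R}G\times_{G_r}C_r$$

and the equivariant surjection $\beta\colon B\to Z$ given by $\beta(z)=z$ and $\beta[g,c]=gr$. Identify $C_r$ with $\beta^{-1}(r)$ by $c\mapsto[1,c]$. Let $\rho_r\colon B\to E_r$ be the $G_r$-equivariant map that is the identity on $C_r$ and equals $\beta$ elsewhere.

The *blowup topology* is the coarsest topology on $B$ for which $\beta$ and all the maps $\rho_r\circ g$, with $r\in R$ and $g\in G$, are continuous. It is $G$-invariant by its definition. With this topology, $\beta\colon B\to Z$ is the *parabolic blowup*.

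### Agreement with the definition in [1]

De Souza imposes (4) only for $L=K_r$. This is equivalent. Every compact $L\subseteq \Omega_r$ lies in $SK_r$ for some finite $S\subseteq G_r$, so

$$\{h:hL\cap A\ne\emptyset\}\subseteq\{h:hK_r\cap A\neq\emptyset\}\,S^{-1},$$

and (3) applies.

For each $p$ in the orbit of $r$, he chooses $a_p\in G$ with $a_pr=p$ and transports $E_r$ by $a_p$ to a space $X_p=\Omega_p\sqcup C_r$. His blowup is the fibre product of all the $X_p$ over $Z$.

That fibre product has one point over each $z\notin P$. A point over $p\in P$ is specified by its $p$-th coordinate $c\in C_r$, and we identify it with $[a_p,c]\in B$. His action, which sends $c$ over $p$ to $a_{gp}^{-1}ga_pc$ over $gp$, then becomes ours. His $p$-th projection becomes $\rho_r\circ a_p^{-1}$. Finally, each $\rho_r\circ g$ is such a projection, with $p=g^{-1}r$, followed by the homeomorphism $ga_p\in G_r$ of $E_r$. So the two topologies agree.

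## 3. Three rules determine the topology

Call a $G$-invariant topology on the set $B$ *compatible* if the following rules hold for all nets and all $r\in R$.

- **(R1)** If $\beta(b_i)\to z$ in $Z$ and $z\notin P$, then $b_i\to z$ in $B$.
- **(R2)** If $b_i\to c$ in $C_r$, then $b_i\to c$ in $B$.
- **(R3)** If $h_i\in G_r$ converges in $Y_r$ to $c\in C_r$, and $\beta(b_i)\in h_iL$ for a fixed compact $L\subseteq\Omega_r$, then $b_i\to c$ in $B$.

The hypotheses of these rules do not involve the topology of $B$.

**Lemma 1.** *Every compatible topology is compact. A compatible Hausdorff topology contains every compatible topology. In particular, at most one compatible topology is Hausdorff.*

*Proof.* Let $(b_i)$ be a net in $B$. We find a convergent subnet. As $Z$ is compact, we may assume $\beta(b_i)\to z$. If $z\notin P$, apply (R1). Otherwise, by invariance, we may assume $z=r\in R$.

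If a subnet lies in the compact space $C_r$, apply (R2) to a further subnet. If not, then eventually $\beta(b_i)\in h_iK_r$ with $h_i\in G_r$. By (1), $h_i\to\infty$, so a subnet of $(h_i)$ converges in $Y_r$ to a point of $C_r$. Now apply (R3). This proves compactness.

Next let $\tau$ and $\sigma$ be compatible, with $\tau$ Hausdorff, and let $\tau\vee\sigma$ be the topology they generate. A net converging to a point in both $\tau$ and $\sigma$ converges to it in $\tau\vee\sigma$. Hence $\tau\vee\sigma$ is compatible, and therefore compact. The identity $(B,\tau\vee\sigma)\to(B,\tau)$ is a continuous bijection from a compact space to a Hausdorff space, so it is a homeomorphism. Thus $\sigma\subseteq\tau$. ∎

**Lemma 2.** *The blowup topology is compatible and Hausdorff.*

*Proof. Compatibility.* In each rule, let $b$ denote the asserted limit. Then $\beta(b_i)\to\beta(b)$; for (R3) this follows from (1). It remains to show that $\rho_s(gb_i)\to\rho_s(gb)$ for all $s\in R$ and $g\in G$.

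If $g\beta(b)\neq s$, then eventually $\rho_s(gb_i)=g\beta(b_i)$. This net converges to $\rho_s(gb)$ in $\Omega_s$, and hence in $E_s$.

This settles (R1). In (R2) and (R3) it leaves only the case $s=r$, $g\in G_r$. By equivariance of $\rho_r$, it is enough to show $\rho_r(b_i)\to c$ in $E_r$. For (R2), this is the continuity of $C_r\to E_r$. For (R3), let $A\subseteq E_r$ be closed with $c\notin A$. By (4), $c$ is not in the closure in $Y_r$ of $\{h:hL\cap A\neq\emptyset\}$. So eventually $h_iL$ misses $A$, and then $\rho_r(b_i)\notin A$.

*The Hausdorff property.* The map $\beta$ separates points in different fibres. By invariance and the continuity of $\rho_r$, it suffices to separate distinct points $c_1,c_2\in C_r$ in $E_r$.

For a closed set $F\subseteq Y_r$, put $D=F\cap G_r$ and

$$F^*=DK_r\cup(F\cap C_r)\subseteq E_r.$$

We claim that $F^*$ is closed. The set $DK_r$ is closed in $\Omega_r$, being a locally finite union of compact sets. For compact $L\subseteq\Omega_r$, the set $S=\{s\in G_r:sL\cap K_r\ne\emptyset\}$ is finite, and

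$$\{h\in G_r:hL\cap F^*\neq\emptyset\}=DS.$$

By (3), $\partial(DS)\subseteq\partial D\subseteq F\cap C_r$. This verifies (4) and proves the claim.

Since $Y_r$ is Hausdorff, we can write $Y_r=F_1\cup F_2$ with $F_j$ closed and $c_j\notin F_j$. Then $E_r=F_1^*\cup F_2^*$ and $c_j\notin F_j^*$. The complements of $F_1^*$ and $F_2^*$ are disjoint neighbourhoods of $c_1$ and $c_2$. ∎

## 4. Proof of the Theorem

By Lemmas 1 and 2, $B$ is a compactum. Hence $\beta$ is an extension. The implication (b)⇒(c) is trivial, and we prove three more.

### (a)⇒(c)

By invariance, it suffices to check (Pers) for $B$ at a point $r\in R$. Suppose it fails for a compact $M\subseteq B\setminus C_r$ and an entourage $u$.

The infinite set of $h\in G_r$ for which $hM$ is not $u$-small accumulates in $Y_r$ at some $c\in C_r$. So there are a net $h_i\to c$ and points $x_i,y_i\in h_iM$ with $(x_i,y_i)\notin u$. By (R3) with $L=\beta(M)$, both $x_i$ and $y_i$ converge to $c$. This is a contradiction, since $u$ is a neighbourhood of $(c,c)$.

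### (c)⇒(a)

We first define the compactifications. Fix $r\in R$, put $C_r=\pi^{-1}(r)$, and choose a point $o\in X\setminus C_r$. Let $G_r^+=G_r\cup\{\infty\}$ be the one-point compactification, with $\infty$ isolated if $G_r$ is finite. Set

$$Y_r=\{(h,ho):h\in G_r\}\ \cup\ (\{\infty\}\times C_r)\ \subseteq\ G_r^+\times X.$$

If $h_i\to\infty$ and $h_io\to x$, then $\pi(x)=r$ by (1). So $Y_r$ is closed, and hence a compactum. It is invariant under the diagonal action of $G_r$. We identify its first part, which is open and discrete, with $G_r$, and its second part with $C_r$.

For finite $S\subseteq G_r$, the family $(hS)_h$ is null in $G_r^+$, and $(hSo)_h$ is null in $X$ by (Pers). A family in a product of two compacta is null when both its projections are. Thus $Y_r$ is a perspective compactification of $G_r$.

Let $B$ be the blowup defined by these $Y_r$. Define $T\colon B\to X$ by $T[g,c]=gc$, and by sending $z\notin P$ to its unique preimage. This map is equivariant and satisfies $\pi T=\beta$. It is bijective on each fibre, so it is a bijection.

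Use $T$ to identify the sets $B$ and $X$. The given topology of $X$ is Hausdorff and $G$-invariant, and it obeys the three rules:

- **(R1)** If $\pi(x_i)\to z\notin P$, then the only possible cluster point of $(x_i)$ is the single point of $\pi^{-1}(z)$. As $X$ is compact, the net converges to it.
- **(R2)** The space $C_r$ carries the subspace topology from $X$.
- **(R3)** Let $h_i\to c\in C_r$ in $Y_r$ and $\pi(x_i)\in h_iL$. By the definition of $Y_r$, we have $h_i\to\infty$ and $h_io\to c$ in $X$. The set $M=\pi^{-1}(L)\cup\{o\}$ is compact and misses $C_r$, and both $x_i$ and $h_io$ lie in $h_iM$. By (Pers) and (2), $x_i\to c$.

By Lemmas 1 and 2, the topology of $X$ is the blowup topology. So $T$ is a homeomorphism.

### (c)⇒(b)

Fix an entourage $u$ of $X$, and call a point of $Z$ *bad* if its fibre is not $u$-small. We show that every $z\in Z$ has an open neighbourhood $N_z$ containing no bad point other than possibly $z$.

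If $z\notin P$, choose a $u$-small open neighbourhood $U$ of the point $\pi^{-1}(z)$, and put $N_z=Z\setminus\pi(X\setminus U)$. Every fibre over $N_z$ lies in $U$.

If $z\in P$, let $S$ be the set of $h\in G_z$ for which $h\pi^{-1}(K_z)$ is not $u$-small. It is finite by (Pers). Put $N_z=Z\setminus SK_z$. A point of $N_z\setminus\{z\}$ lies in $hK_z$ for some $h\in G_z\setminus S$, so its fibre lies in the $u$-small set $h\pi^{-1}(K_z)$.

Finitely many of the sets $N_z$ cover $Z$. Hence there are only finitely many bad points, which is (Null). ∎

## 5. Complements

The same two lemmas determine all maps between blowups. The next statement includes the functoriality proved in [1, §2.2].

**Corollary.** *Let $B$ and $B'$ be the blowups defined by $(Y_r)$ and $(Y'_r)$. An equivariant map of sets $f\colon B\to B'$ over $Z$ is continuous if and only if each map*

$$\varphi_r=\mathrm{id}_{G_r}\sqcup f|_{C_r}\colon Y_r\to Y'_r$$

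*is continuous. In particular, the $Y_r$ in part (a) of the Theorem are unique up to equivariant homeomorphisms that are the identity on $G_r$.*

*Proof.* Suppose the $\varphi_r$ are continuous. If a net satisfies the hypothesis of one of the rules in $B$, with asserted limit $b$, then its image under $f$ satisfies the same hypothesis in $B'$, with asserted limit $f(b)$. So the topology pulled back from $B'$ by $f$ is compatible. By Lemma 1 it is contained in the blowup topology of $B$, which means that $f$ is continuous.

Conversely, suppose $f$ is continuous. By (R2) and compactness, $C_r$ and $C'_r$ are embedded in $B$ and $B'$, so $\varphi_r|_{C_r}$ is continuous. It remains to show that if $h_i\in G_r$ converges to $c\in C_r$ in $Y_r$, then it converges to $f(c)$ in $Y_r'$.

Let a subnet converge to $c'$ in $Y'_r$. Then $c'\in C'_r$, since $h_i\to\infty$. Choose $o\in B\setminus C_r$. Along the subnet, (R3) gives $h_io\to c$ and $f(h_io)=h_if(o)\to c'$. Hence $c'=f(c)$. Since $Y'_r$ is compact, $h_i\to f(c)$. ∎

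**Remark.** The assumption that $Z$ has at least two points was used only to choose the point $o$. It is not stated in [1], but it is needed there too.

Suppose $Z=\{p\}$, and count $p$ as bounded parabolic. Then (Null) and (Pers) hold trivially, and a blowup is just the remainder $C$ of a perspective compactification of $G$. Take $G=\mathbb Z$ and a net $n_i\to c\in C$. By (2), $n_i+1\to c$ as well, so the generator fixes $c$. Thus the transitive action of $\mathbb Z$ on two points satisfies both conditions but is not a blowup.
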